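\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\def\R{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Index one surfaces in the Schwarzschild manifold]{Free-boundary minimal surfaces of index one in the Riemannian Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which free-boundary minimal surfaces in the Schwarzschild manifold have Morse index one? Montezuma showed that the planes through the origin do. We prove that, in every genus other than one, the properly embedded examples are exactly the annuli of revolution whose boundary latitude is at most a critical angle.

This angle is the first critical point of the logarithmic growth of the end. Any further example would have genus one, a single end, and no plane of symmetry.
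\end{abstract}
\maketitle

\section{Introduction}

This paper is about the minimal surfaces of Morse index one in the Riemannian Schwarzschild manifold of mass $m>0$,
\begin{equation*}
M=\{x\in\R^3: r=|x|\geq m/2\},\qquad g=\Big(1+\frac{m}{2r}\Big)^4\delta .
\end{equation*}
Here a \emph{free-boundary minimal surface} is a connected, properly embedded minimal surface $\Sigma$ that meets the horizon $\partial M$ orthogonally along $\partial\Sigma=\Sigma\cap\partial M$. Its Morse index counts the compactly supported variations, tangential along the horizon, that decrease area to second order.

The main theorem of Montezuma \cite{Mon} says that the plane through the origin, $\Sigma_0=M\cap\{x_3=0\}$, has index one. This plane belongs to a natural family. For each $\theta\in[0,\pi/2)$, the circle of latitude $\theta$ in the horizon bounds a free-boundary minimal annulus of revolution $\Sigma_\theta$. Along its end,
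\begin{equation*}
x_3=a(\theta)\log r+b(\theta)+o(1),
\end{equation*}
with $a(0)=0$ and $a'(0)=-m$. Our main result is the following classification.

\begin{thm}\label{thm-A}
The function $a$ has a first critical point $\theta_*\in(0,\pi/2)$. A free-boundary minimal surface with non-empty boundary and genus different from one has Morse index one if and only if it is a rotation of $\Sigma_\theta$ for some $\theta\in[0,\theta_*]$.
\end{thm}

Since $a$ decreases strictly on $[0,\theta_*]$, we obtain a converse to Montezuma's theorem.

\begin{cor}
The index one surfaces in Theorem \ref{thm-A} are determined, up to rotation, by the logarithmic growth of their end. The planes through the origin are the only ones that lie between two parallel planes.
\end{cor}

Theorem \ref{thm-A} combines two independent statements. The first gives the exact range of index one in the family above.

\begin{thm}\label{thm-B}
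The annulus $\Sigma_\theta$ has index one for $0\leq\theta\leq\theta_*$, and index at least two for $\theta_*<\theta<\pi/2$.
\end{thm}

The second makes no assumption on the topology, and the boundary may be empty.

\begin{thm}\label{thm-C}
A free-boundary minimal surface of index one has exactly one end and genus at most one. If it is not a surface of revolution, then it has genus one, it is not invariant under reflection in any plane through the origin, and it carries a non-zero Jacobi field with Neumann boundary condition that tends to zero at infinity.
\end{thm}

Thus the genus hypothesis in Theorem \ref{thm-A} can be replaced by the existence of a plane of symmetry, or by the absence of decaying Jacobi fields. We expect that no hypothesis is needed, but we have not been able to exclude the asymmetric genus one case.

Chodosh and Ketover \cite{ChoKet} raised the problem of understanding the minimal surfaces of this space. Carlotto \cite{Car} showed that the unbounded ones are unstable. The closest work after \cite{Mon} is that of Barbosa and Moya \cite{BarMoy}. They introduced the annuli $\Sigma_\theta$, obtained index one for $\theta$ near zero by perturbation, and posed the problem of computing the index in general. We derive below all the properties of these annuli that we use. Barbosa and Espinar \cite{BarEsp} treated cones in higher dimensions, and Choe, Lee and Yeon \cite{ChLeYe} constructed examples of positive genus in the doubled manifold. The Euclidean models for Theorem \ref{thm-A} are the classifications of L\'opez and Ros \cite{LopRos} and of Chodosh and Gianocca \cite{ChoGia}.

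The proof of Theorem \ref{thm-C} adapts two known ideas. One is Hersch's balancing argument \cite{Her} together with the conformal invariance of the traceless second fundamental form, as used by Souam \cite{Sou} for closed surfaces. We combine it with the identity behind the boundary length estimate in \cite{Mon}. The other is the count of nodal domains of a rotational Jacobi field, as in Ros and Vergasta \cite{RosVer}; for us, the degenerate zero of this field is at infinity. For Theorem \ref{thm-B} we show that the family can turn in only one direction at a degenerate parameter of index one. This strategy is familiar from exact multiplicity results such as \cite{KoLiOu}. The required inequality, Proposition \ref{prop-turn}, is the main new ingredient.

\section{The Morse index of the annuli of revolution}

This section contains the proof of Theorem \ref{thm-B}. We first write down the profile equation, then reduce the index to a count of zeros, and finally study the degenerate parameters.

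\subsection{The second variation and the profile equation}

By scaling, we assume from now on that $m=2$. With $t=\log r\geq 0$,
\begin{equation*}
g=h^2(dt^2+g_{S^2}),\qquad h=4\cosh^2(t/2),\qquad f:=h'/h=\tanh(t/2).
\end{equation*}
The function $f$ is the static potential. The scalar curvature vanishes, and a unit vector $N$ with radial component $\nu$ has $Ric(N,N)=(1-f^2)(1-3\nu^2)/(2h^2)$. Since $M$ is simply connected, our surfaces are two-sided. Since the horizon is totally geodesic, the second variation of area is
\begin{equation*}
Q(\phi)=\int_\Sigma|\nabla\phi|^2-\mathcal R\phi^2,\qquad \mathcal R=Ric(N,N)+|A|^2 .
\end{equation*}
The index is the supremum of the dimensions of the spaces of compactly supported functions, unconstrained on $\partial\Sigma$, on which $Q$ is negative definite.

Describe a surface of revolution by its latitude $\psi(t)$, and put
\begin{equation*}
\psi'=-\tan\alpha,\quad y=\sin\psi,\quad p=\sin\alpha,\quad C=\cos\psi\cos\alpha,\quad W=\frac{\cos\psi}{\cos\alpha}.
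\end{equation*}
Its area is $2\pi\int h^2\sqrt{1-y^2+y'^2}\,dt$. The annulus $\Sigma_\theta$ is given by the solution of the Euler--Lagrange system
\begin{equation}\label{ode}
y'=-pW,\qquad p'=\frac yW-2fp,\qquad y(0)=\sin\theta,\quad p(0)=0 .
\end{equation}
In the variables $y$ and $P=-h^2p$, this is a Hamiltonian system with Hamiltonian $\mathcal H=-h^2C$.

\begin{lemma}\label{lem-asym}
The solution of \eqref{ode} exists for all $t\geq0$, and
\begin{equation*}
x_3=e^ty=a(\theta)t+b(\theta)+O(e^{-t/2})
\end{equation*}
for smooth functions $a$ and $b$. The expansion is locally uniform in $\theta$ and can be differentiated in $t$ and $\theta$.
\end{lemma}

\begin{proof}
We have $C'=2fC\tan^2\alpha\geq0$. Hence $(y,p)$ stays in a compact subset of $(-1,1)^2$, and $\int fp^2\,dt<\infty$. By uniform continuity, $p$ and $p'$ tend to zero, and then so does $y$. Near the origin the system reads
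\begin{equation*}
y''+2y'+y=2(1-f)y'+O(|y|^3+|y'|^3).
\end{equation*}
Therefore $y$, $y'$ and their $\theta$-derivatives are $O(e^{-3t/4})$, locally uniformly in $\theta$. The same bound follows for $(e^ty)''$ and its $\theta$-derivatives, and we integrate twice.
\end{proof}

\subsection{Separation of variables and reduction to a count of zeros}

Let $\vartheta$ be the longitude, and define $s\geq 0$ by $ds=dt/C$. A dot denotes $d/ds$. The induced metric is $h^2\cos^2\psi\,(ds^2+d\vartheta^2)$. Set
\begin{gather*}
w=fW,\qquad \sigma=y-wp,\qquad \eta=p\sigma,\qquad \varepsilon=(1-p^2)\sigma^2,\qquad \rho=(hC)^{-1},\\
\Phi=(1-f^2)(1-y^2)=1-w^2-\sigma^2-2w\eta .
\end{gather*}
Note that $\Phi>0$. From \eqref{ode} and $2f'=1-f^2$ we obtain
\begin{equation}\label{table}
\begin{aligned}
\dot y&=-p(1-y^2), & \dot p&=(1-p^2)(\sigma-wp),\\
\dot w&=2w\eta+\tfrac12\Phi, & \dot\sigma&=-\tfrac32p\Phi-w(1+p^2)\sigma,\\
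\dot\rho&=-w(1+p^2)\rho, & \dot\eta&=\varepsilon-2w\eta-\tfrac32p^2\Phi .
\end{aligned}
\end{equation}
Since $\dot w=1-w^2-\sigma^2-\Phi/2$, we always have $0\leq w<1$. Moreover,
\begin{equation}\label{flux}
(\sigma/\rho)'=-6p(1-y^2),\qquad \lim_{t\to\infty}\sigma/\rho=a(\theta).
\end{equation}
The principal curvatures are $\pm\sigma\cos\alpha/(h\cos\psi)$, so
\begin{equation*}
Q(\phi)=\iint(\phi_s^2+\phi_\vartheta^2-q\phi^2)\,ds\,d\vartheta,\qquad q=2\varepsilon+\tfrac12(1-3p^2)\Phi .
\end{equation*}

Derivatives in $\theta$ are always taken at fixed $t$. The functions $U=-\partial_\theta y/(1-y^2)$ and $V=\partial_\theta p/(1-p^2)$ satisfy
\begin{equation}\label{UV}
\dot U=V-ypU,\qquad \dot V=-U+\big(yp-2w(1+p^2)\big)V .
\end{equation}
The normal velocity of the family $\Sigma_\theta$ is $u=U/\rho$. It solves
\begin{equation}\label{jacobi}
\ddot u+qu=0,\qquad u(0)<0,\qquad \dot u(0)=0,
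\end{equation}
and Lemma \ref{lem-asym} gives
\begin{equation}\label{u-asym}
u=-a'(\theta)t-b'(\theta)+o(1),\qquad \dot u=-a'(\theta)+o(1).
\end{equation}

\begin{lemma}\label{lem-zeros}
The index of $\Sigma_\theta$ is the number of zeros of $u$.
\end{lemma}

\begin{proof}
A rotation about a horizontal axis yields the Jacobi field $h\cos\alpha\cos\vartheta$. Its radial part is positive and has zero derivative at $s=0$. Hence $Q\geq0$ on the Fourier modes $e^{\pm i\vartheta}$, and so on all non-constant modes. Sturm's theorem applies to the constant mode.
\end{proof}

For $\theta=0$ we find $u=2tf-4$, which recovers the theorem of \cite{Mon} and shows that $a'(0)=-2$. For $\theta>0$, let $\chi$ and $\chi_1$ be the continuous polar angles of the vectors $(y,p)$ and $\partial_\theta(y,p)$, both equal to $0$ at $t=0$. By \eqref{UV}, $\chi_1$ crosses the odd multiples of $\pi/2$ only upwards. These crossings are the zeros of $u$.

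\begin{lemma}\label{lem-phase}
Let $\theta>0$. Then $\chi$ is strictly increasing, it passes $\pi/2$, and $\chi_1>\chi$ for $t>0$. In particular, $\Sigma_\theta$ is unstable. If its index is one, then $\chi_1<3\pi/2$ and $\chi\to5\pi/4$.
\end{lemma}

\begin{proof}
We have $W<1$ exactly when $y^2>p^2$, so $y^2/W+p^2W\geq y^2+p^2$. Thus
\begin{equation*}
\chi'\geq1-f\sin2\chi>0 .
\end{equation*}
The corresponding equality is solved by the angle of $\partial_\theta(y,p)$ at $\theta=0$, which passes $\pi/2$. Hence $\chi$ does too. The inequality also shows that a finite limit of $\chi$ satisfies $\sin2\chi=1$.

The linearization of \eqref{ode} gives a scalar equation $\chi_1'=G(t,\chi_1)$. Evaluating it on the vector $(y,p)$, we find
\begin{equation*}
G(t,\chi)-\chi'=\frac{C(\tan^2\alpha-\tan^2\psi)^2}{y^2+p^2}\geq0,
\end{equation*}
with strict inequality at $t=0$. So $\chi_1>\chi$ for $t>0$. The remaining claims follow from Lemma \ref{lem-zeros}.
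\end{proof}

\subsection{Analysis of the degenerate parameters}

\begin{prop}\label{prop-turn}
If $\Sigma_\theta$ has index one and $a'(\theta)=0$, then $b'(\theta)<0$ and $a''(\theta)>0$.
\end{prop}

\begin{proof}
Since $a'(0)\neq 0$, we have $\theta>0$. Let $s_1$ be the zero of $u$. As $q$ decays exponentially, a non-zero solution of $\ddot u+qu=0$ cannot tend to zero. So \eqref{u-asym} gives $b'(\theta)<0$.

By Lemma \ref{lem-phase}, $p$ has one positive zero $s_4>s_1$, with $p>0$ on $(0,s_4)$ and $y<p\leq0$ on $[s_4,\infty)$. By \eqref{flux}, $\sigma$ has exactly one zero $s_2$ in $[0,s_4]$, where it changes from positive to negative. Write
\begin{equation*}
v=\dot u,\qquad Z=v+\eta u=(V+wU)/\rho,\qquad \ell=yU+pV=\rho(\sigma u+pZ).
\end{equation*}
Then
\begin{equation}\label{Z}
\dot Z=\eta Z-(\sigma^2+2w\eta+\tfrac12\Phi)u .
\end{equation}
The static potential satisfies $\dot f=\Phi f/(2w)$ and $\ddot f+qf=2\varepsilon f$. Hence $fv-u\dot f$ is non-increasing on $[s_1,\infty)$. Its limit is zero, so
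\begin{equation}\label{future}
2wv\geq\Phi u\quad\text{and}\quad v>0\qquad\text{on }[s_1,\infty).
\end{equation}

Consider the determinant
\begin{equation*}
D=\partial_\theta P\,\partial_\theta^2y-\partial_\theta y\,\partial_\theta^2P .
\end{equation*}
It vanishes at $t=0$. By Lemma \ref{lem-asym} it tends to $a'b''-b'a''=|b'|a''$, so we must prove that its limit is positive. Hamilton's equations, differentiated twice in $\theta$, show that $D'$ is the third differential of $\mathcal H$ evaluated on $\partial_\theta(y,P)$. This gives
\begin{equation}\label{D}
\dot D=3\rho^{-2}\ell\,(V^2-U^2)=3\rho(\sigma u+pZ)\big((Z-wu)^2-u^2\big).
\end{equation}
The right-hand side can change sign, so we subtract suitable cubic terms from $D$. For $D_0=D-3\rho\,p\,uZ^2$, equations \eqref{table} and \eqref{Z} yield
\begin{equation}\label{D0}
\dot D_0=-3\rho\sigma u^2\big[(1-w^2)u+(2w(1-p^2)-\eta)Z\big].
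\end{equation}
Put $s_*=\max(s_1,s_2)$. The first two steps show that $D_0(s_*)>0$.

\medskip
\emph{Step 1: the case $s_2\leq s_1$.} From \eqref{UV} and \eqref{D},
\begin{equation*}
\frac{d}{ds}\big(D-3\rho^{-2}yVU^2\big)=3\rho^{-2}(pV-yU)V^2 .
\end{equation*}
On $(0,s_1)$ we have $0<\chi<\chi_1<\pi/2$, so $y$, $p$, $V$ and $-U$ are positive. Hence $D_0(s_1)=D(s_1)>0$.

\medskip
\emph{Step 2: the case $s_1<s_2$.} On $[0,s_2)$ put
\begin{equation*}
j=w+\eta,\qquad z=p/\sigma,\qquad \tau=\rho(1-p^2)\sigma .
\end{equation*}
These are non-negative, $j^2+\varepsilon+\Phi=1$, and $z\eta=p^2$. By \eqref{table},
\begin{equation*}
\dot\tau=-(2j+\tfrac32z\Phi)\tau,\qquad \frac{dj}{ds}=q-\varepsilon,\qquad \dot z=1-p^2+2wp^2z+\tfrac32z^2\Phi .
\end{equation*}
Define
\begin{align*}
D_1&=D_0-\rho p\sigma^2u^3-\tau(2\eta u^3+3vu^2),\\
D_2&=D_1-\tau(2v^3+4jv^2u+vu^2).
\end{align*}
Using \eqref{D0} and $\dot v=-qu$, we compute in turn
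\begin{align}
\tfrac{d}{ds}(D_0-\rho p\sigma^2u^3)&=-\tau u^2\big[6wv+(3\Phi+4\sigma^2+8w\eta)u\big],\notag\\
\dot D_1&=\tau\big[-6v^2u+\tfrac92z\Phi vu^2-\tfrac32(1-p^2)\Phi u^3\big],\label{D1}\\
\dot D_2&=\tau\big[3z\Phi v^3+\Phi(6jz-3p^2-7)v^2u+(2\varepsilon-\Phi)u^3\notag\\
&\qquad+\big(2j+16j\varepsilon+\Phi(6z+4j-12jp^2)\big)vu^2\big].\label{D2}
\end{align}

Since $\Phi\leq1-\sigma^2$, we have
\begin{equation}\label{qbound}
q\leq\tfrac12(1-p^2)(1+3\sigma^2)\leq2 .
\end{equation}
Sturm comparison in \eqref{jacobi} gives $s_1\geq\pi/(2\sqrt2)>\log3$. Also $p\leq z$, so $\dot z\geq1-z^2$ and $z\geq\tanh s$. Consequently,
\begin{equation}\label{zbound}
z\geq\tfrac45\quad\text{and}\quad(1-p^2)\sigma\leq\tfrac54p(1-p^2)<\tfrac12\qquad\text{on }[s_1,s_2).
\end{equation}

We claim that $\tau\geq\tau(s_1)\,q$ on $[0,s_1]$. Where $q\leq1$, this holds because $\tau$ decreases. Where $q>1$, \eqref{qbound} forces $\sigma>1/3$. Then $1+3\sigma^2\leq4\sigma$ and $q\leq2\tau/\rho$. As $\rho$ is non-increasing, \eqref{zbound} gives $\tau/q\geq\rho(s_1)/2\geq\tau(s_1)$, which proves the claim.

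On $(0,s_1)$ we have $u<0$, so $Z>0$ by \eqref{Z}, and therefore $v>0$. Since $D_1(0)=0$, \eqref{D1} and the claim imply
\begin{equation*}
D_1(s_1)>\int_0^{s_1}6\tau v^2|u|\,ds\geq\tau(s_1)\int_0^{s_1}6v^2\dot v\,ds=2\tau(s_1)v(s_1)^3 .
\end{equation*}
In other words, $D_2(s_1)>0$.

Next we show that $\dot D_2\geq0$ on $(s_1,s_2)$. Let $\xi=v/u>0$. By \eqref{future} and $\Phi\leq1-\eta^2$,
\begin{equation*}
2jv-\Phi u\geq2\eta v\geq4\eta^2\Phi v .
\end{equation*}
In \eqref{D2} we use this inequality, discard the terms containing $\varepsilon$, and use $p^2=z\eta\leq zj$. The result is $\dot D_2\geq\tau\Phi vu^2E$, where
\begin{equation*}
E=z\,(3\xi^2+3j\xi+6-12j\eta)-7\xi+4j+4\eta^2 .
\end{equation*}
Here $0<\eta\leq j\leq1$ and $4/5\leq z\leq1/\eta$.

If $j<1/10$, then $\sigma^2=\eta/z\leq1/8$ and $\Phi>4/5$. By \eqref{future}, $\xi>4$, and so $E\geq\frac{12}5\xi^2-7\xi>0$.

If $j\geq1/10$, we regard $E$ as an affine function of $z$ and check the two endpoints. At $z=1/\eta$,
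\begin{equation*}
E\geq3\xi^2-4\xi-8+\frac6\eta+4\eta^2\geq-\frac43-8+3\sqrt[3]{36}>0 .
\end{equation*}
At $z=4/5$, the expression decreases in $\eta\in(0,j]$, so
\begin{equation*}
E\geq\tfrac{12}5\xi^2-\big(7-\tfrac{12}5j\big)\xi+\tfrac{24}5+4j-\tfrac{28}5j^2\geq-\tfrac{73}{240}+\tfrac{15}2j-\tfrac{31}5j^2 .
\end{equation*}
The last polynomial is positive on $[1/10,1]$.

Thus $D_2$ is non-decreasing on $[s_1,s_2)$. Since $\sigma$ and $\tau$ vanish at $s_2$, we get $D_0(s_2)=D_2(s_2)>0$.

\medskip
\emph{Step 3: from $s_*$ to infinity.} We have $\ell=\rho pv>0$ at $s_*$ and $\ell=yU<0$ at $s_4$. Let $s_3$ be the first zero of $\ell$ after $s_*$. On $[s_*,s_3]$ we have $\sigma\leq0$, $\eta\leq0$ and $pZ\geq-\sigma u\geq0$. So $\dot D_0\geq0$ there by \eqref{D0}, and
\begin{equation*}
D(s_3)\geq D_0(s_3)>0 .
\end{equation*}
By \eqref{D}, it remains to prove that $|V|\leq U$ and $\ell\leq0$ on $[s_3,\infty)$.

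The ratio $\omega=V/U$ tends to $+\infty$ as $s\downarrow s_1$, and it satisfies the Riccati equation
\begin{equation*}
\dot\omega=\omega^2-1-2\omega v/u .
\end{equation*}
Since $v/u>0$, it stays above $-1$, and it remains below $1$ once it is below $1$. At $s_3$ we have $\omega=-y/p$, which is non-positive if $y\geq0$. If $y<0$, then $\pi/2<\chi<\chi_1<3\pi/2$ at $s_3$, so
\begin{equation*}
0<y\,\partial_\theta p-p\,\partial_\theta y=U(p^2-y^2)/p ,
\end{equation*}
and again $\omega<1$. Hence $|\omega|<1$ on $[s_3,\infty)$.

Finally, $\dot\ell=-2pU+2yV-4wpV$. At a zero of $\ell$ in $[s_3,s_4)$ this equals $-2U(p^2+y^2-2wpy)/p$, which is negative because $w<1$. So $\ell<0$ on $(s_3,s_4)$. On $[s_4,\infty)$ we have $y<-|p|$, and therefore $\ell=U(y+p\omega)<0$.
\end{proof}

The next lemma will keep the threshold away from $\pi/2$.

\begin{lemma}\label{lem-pole}
The first positive zero $t_\theta$ of $p$ tends to $0$ as $\theta\to\pi/2$.
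\end{lemma}

\begin{proof}
Let $l$ be Euclidean arc length in the $(t,\psi)$-plane. Then
\begin{equation*}
t_l=\cos\alpha,\qquad \psi_l=-\sin\alpha,\qquad \alpha_l=\tan\psi\cos\alpha-2f\sin\alpha,
\end{equation*}
and $(h^2p)_l=h^2\tan\psi\cos^2\alpha$. We work on $[0,t_\theta]$, where $\psi$ decreases. Consider a subarc on which $t\leq1$ and $\cos\psi\leq\kappa\leq1/2$. The last identity gives $\int\cos^2\alpha\,dl=O(\kappa)$ on it, and $\int\sin^2\alpha\,dl\leq\int|d\psi|=O(\kappa)$. So every such subarc has length $O(\kappa)$.

Let $c_0=\cos\theta$. By the preceding estimate, the curve reaches $\cos\psi=4c_0$ with $t=O(c_0)$. From $C_l\leq t|y_l|$ we get $C\leq c_0+t(1-y)$. Hence $\cos\alpha\leq c_0/\cos\psi+t$ while $y\geq0$. As long as $y\geq0$, $\cos\psi\geq4c_0$ and $t\leq1/4$, it follows that
\begin{equation*}
|dt/d\psi|\leq2(c_0/\cos\psi+t).
\end{equation*}
By Gronwall's inequality, $t$ and $\cos\alpha$ are $O(c_0|\log c_0|)$ when the curve reaches $\psi=0$.

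Fix a small $\kappa$. By continuous dependence, as $\theta\to\pi/2$ the curve then follows the solution $t=0$, $\alpha=\pi/2$ until $\psi<0$ and $\cos\psi=\kappa$. It stays in this polar cap up to $t_\theta$, so $\limsup t_\theta=O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $I$ be the set of $\theta\in[0,\pi/2)$ for which the index is one. It contains $0$. It is closed in $[0,\pi/2)$, because $u$ always has a zero and its zeros are simple.

Let $\theta\in I$. Then $a'(\theta)\leq0$ by \eqref{u-asym}. If $a'(\theta)<0$, the uniformity of \eqref{u-asym} shows that a neighborhood of $\theta$ lies in $I$. If $a'(\theta)=0$, we apply Proposition \ref{prop-turn}. Slightly smaller parameters have $a'<0$ and $b'<0$, so they lie in $I$. Slightly larger parameters have $a'>0$, so they do not.

Thus every positive element of the closed set $I$ has a left neighborhood in $I$. It follows that $I$ is an interval starting at $0$, and that $a'<0$ in its interior.

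If $I=[0,\pi/2)$, then $a(\theta)\leq a(1)<0$ for $\theta\geq1$. But $p<0$ after $t_\theta$, so \eqref{flux} gives $a(\theta)\geq-6t_\theta$. This contradicts Lemma \ref{lem-pole}. Hence $I=[0,\theta_*]$ with $0<\theta_*<\pi/2$, and $\theta_*$ is the first zero of $a'$.
\end{proof}

\section{Topology and symmetry of index one surfaces}

Throughout this section, $\Sigma$ is a free-boundary minimal surface of finite index. It is non-compact by the maximum principle, since the spheres $\{r=R\}$, $R>1$, are strictly mean convex. Its boundary is compact.

We write $B$, $H$ and $K_\delta$ for its Euclidean second fundamental form, mean curvature (the trace of $B$) and Gauss curvature, and $K$ for its Gauss curvature in $g$. If $N_\delta$ is the Euclidean unit normal and $\nu=N_\delta\cdot x/r$, then
\begin{equation}\label{conf}
\vec H=\frac{2(f-1)\nu}{r}N_\delta,\qquad \tfrac12|A|^2dA_g=\big(\tfrac14H^2-K_\delta\big)dA_\delta .
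\end{equation}
In particular, $H=O(r^{-2})$.

We begin with the shape of the ends; see \cite{BerRiv} for expansions in general asymptotically flat spaces. The notation $O_k$ includes the corresponding bounds on $k$ derivatives.

\begin{lemma}\label{lem-ends}
The surface $\Sigma$ has finite topology. After a rotation, each end is the graph over the exterior of a disc of a function
\begin{equation*}
F=a\log|x|+b+O_2(|x|^{-1/2}).
\end{equation*}
\end{lemma}

\begin{proof}
Inversion in the horizon is an isometry of $(\R^3\setminus\{0\},g)$. If $\partial\Sigma\neq\emptyset$, it doubles $\Sigma$ to a complete minimal surface, whose index is at most twice that of $\Sigma$. We apply to this double, or to $\Sigma$ itself if $\partial\Sigma=\emptyset$, the following theorem of Fischer-Colbrie \cite{FC}. A complete oriented minimal surface of finite index, in an oriented three-manifold of non-negative scalar curvature, has finite conformal type. It also carries a positive function $\phi$, which is a Jacobi field outside a compact set, such that $\phi^2g$ is complete.

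Outside that compact set, the curvature of $\phi^2g$ is $\phi^{-2}(|A|^2/2+|\nabla\log\phi|^2)$. So $\int|A|^2<\infty$ by the Cohn-Vossen inequality. The ends are stable, so Schoen's curvature estimate \cite{Sch} bounds $r|A|$. The integral bound and interior estimates improve this to $r|B|\to0$.

Far out, the Hessian of $r^2/2$ on $\Sigma$ is therefore $(1+o(1))\delta$. Integrating it along geodesics gives $|\nabla r|\to1$. So a given end meets $\{r=R\}$ in a simple closed curve $\Gamma_R$, and the geodesic curvature of $\Gamma_R/R$ in $S^2$ tends to zero. The total geodesic curvature of $\Gamma_R$ in $\Sigma$ is $(1+o(1))|\Gamma_R|/R$. It is bounded, by Gauss--Bonnet and \eqref{conf}. Hence $\Gamma_R/R$ subconverges to great circles, with multiplicity one since it is embedded. In particular, the area growth is quadratic and $\int_{r>R}H^2=O(R^{-2})$.

Let $\mathcal E(R)=\int_{r>R}|B|^2=\int_{r>R}(H^2-2K_\delta)$ on this end. The Gauss image of $\Gamma_R$ is a short curve, and $|\int_{r>R}K_\delta|$ is the absolute value of the small signed area that it encloses. The isoperimetric and Cauchy--Schwarz inequalities give
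\begin{equation*}
\mathcal E(R)\leq c\big(-R\,\mathcal E'(R)+R^{-2}\big).
\end{equation*}
So $\mathcal E=O(R^{-2\beta})$ for some small $\beta>0$, and $|B|=O(r^{-1-\beta})$ by interior estimates. Thus $N_\delta$ converges, and the end is the graph of a function $F=O_2(|x|^{1-\beta})$. By \eqref{conf},
\begin{equation*}
\Delta F=O(|\nabla F|^2|\nabla^2F|)+O\big(r^{-3}|F|+r^{-2}|\nabla F|\big).
\end{equation*}
Solving this Poisson equation replaces $\beta$ by $3\beta$, up to an arbitrarily small loss and a harmonic function of sublinear growth. Such a function is $a\log|x|+b+O(|x|^{-1})$. Finitely many repetitions, with Schauder estimates, give the expansion.
\end{proof}

On such an end, the conformal structure is Lipschitz in the coordinate $1/(x_1+ix_2)$ and is standard at the origin. So there is an isothermal coordinate $\zeta\sim1/(x_1+ix_2)$, and the change of coordinates is $C^1$ up to the origin. Adding one point to each end gives a compact Riemann surface $\overline\Sigma$ with boundary $\partial\Sigma$.

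Since $\mathcal R=O(r^{-3})$, the density of $\mathcal R\,dA_g$ is $O(|\zeta|^{-1})$, which lies in $L^{3/2}$. Points have zero capacity. Therefore the index of $\Sigma$ is the number of negative eigenvalues of $Q$ on $H^1(\overline\Sigma)$, with respect to any smooth conformal metric. The first eigenfunction $\phi_1$ is positive. If the index is one, then $Q\geq0$ on $\phi_1^\perp$.

\begin{prop}\label{prop-top}
If $\Sigma$ has index one, then it has one end and genus at most one.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ has genus $\gamma$, $n$ boundary components and $k$ ends. The divergence theorem for $x/r^2$ and \eqref{conf} give
\begin{equation}\label{mono}
2\int_\Sigma f\,\frac{\nu^2}{r^2}\,dA_\delta=2\pi k-|\partial\Sigma|_\delta .
\end{equation}
This is the limit form of the monotonicity formula of \cite{Mon}. The boundary of $\Sigma$ has geodesic curvature $0$ for $g$ and $-1$ for $\delta$. By Gauss--Bonnet,
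\begin{equation*}
-\int K\,dA_g=2\pi(2\gamma-2+n+2k)=-\int K_\delta\,dA_\delta+|\partial\Sigma|_\delta .
\end{equation*}
The Gauss equation reads $\mathcal R=-K+|A|^2/2$. Combining these facts with \eqref{conf} and \eqref{mono}, we get
\begin{equation}\label{total}
\int_\Sigma\mathcal R\,dA_g=4\pi(2\gamma-2+n)+6\pi k+\int_\Sigma(1+f^2)\frac{\nu^2}{r^2}\,dA_\delta .
\end{equation}

Glue discs to $\overline\Sigma$ to obtain a closed Riemann surface of genus $\gamma$. It admits a non-constant holomorphic map $\Psi$ to $S^2\subset\R^3$ of degree at most $d=\lfloor(\gamma+3)/2\rfloor$; see \cite[p.~261]{GH}. By Hersch's argument \cite{Her}, we can compose $\Psi$ with a M\"obius transformation so that $\int_{\overline\Sigma}\phi_1\Psi=0$. Adding the inequalities $Q(\Psi_i)\geq0$ gives
\begin{equation*}
\int_\Sigma\mathcal R\,dA_g\leq\int_\Sigma|\nabla\Psi|^2\leq8\pi d,
\end{equation*}
and the last inequality is strict if $n\geq1$.

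If $n\geq1$, then \eqref{total} yields $2\gamma-1+3k/2<2d$. If $n=0$, the last integral in \eqref{total} exceeds $2\pi k$ by \eqref{mono}, so $2\gamma-2+2k<2d$. Now $2d=\gamma+2$ for even $\gamma$, and $2d=\gamma+3$ for odd $\gamma$. Either inequality therefore forces $k=1$ and $\gamma\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
By Proposition \ref{prop-top} there is a single end, which we take to be horizontal with upward normal. Let $J_i=g(e_i\times x,N)$. These are Jacobi fields, and they satisfy the Neumann condition because rotations preserve the horizon. By Lemma \ref{lem-ends},
\begin{equation*}
J_1=x_2+o(r),\qquad J_2=-x_1+o(r),\qquad J_3=O(r^{-1/2}),
\end{equation*}
and the first two expansions can be differentiated once.

If $J_3\equiv0$, then $\Sigma$ is a surface of revolution. Suppose that $J_3\not\equiv0$. Then it is a decaying Jacobi field as in the statement. Being bounded, it extends to an element of the kernel of $Q$ on $H^1(\overline\Sigma)$.

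We claim that $J_3$ has at most two nodal domains. Otherwise, some non-trivial combination of its restrictions to two of them is orthogonal to $\phi_1$ and has $Q=0$. This combination solves the Jacobi equation and vanishes on a third domain, which contradicts unique continuation.

After the substitution $\zeta=\zeta_1^2$, the Jacobi equation near $\zeta=0$ has a bounded potential. By the Hartman--Wintner theorem \cite{HarWin}, a non-zero solution of such an equation is asymptotic, with its gradient, to a homogeneous harmonic polynomial. Since $J_3$ is even in $\zeta_1$ and vanishes at the origin,
\begin{equation*}
J_3=\mathrm{Re}(c\,\zeta^l)+o(|\zeta|^l),\qquad c\neq0,\quad l\geq1 .
\end{equation*}
Green's formula and the Neumann condition show that the flux of $J_i\nabla J_3-J_3\nabla J_i$ through small circles around $\zeta=0$ vanishes. If $l=1$, the limits of these fluxes for $i=1,2$ are, up to sign, $2\pi\,\mathrm{Im}\,c$ and $2\pi\,\mathrm{Re}\,c$. Hence $l\geq2$. So at least four sectors, on which $J_3$ has alternating signs, meet at $\zeta=0$.

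Choose four consecutive sectors. Join the two positive ones by an arc in $\{J_3>0\}$, and the two negative ones by an arc in $\{J_3<0\}$. This is possible by the claim. Closing both arcs through $\zeta=0$ gives two loops in $\overline\Sigma$ that cross exactly once. Therefore the genus is not zero, and it must be one.

Suppose finally that a reflection preserves $\Sigma$. It preserves the limit plane of the end, so its mirror is horizontal or vertical. If it is horizontal, then $F=-F$, so the end is planar and $J_3\equiv0$ by unique continuation. If it is vertical, then $J_3$ is odd and vanishes on the mirror. Since $l\geq2$, it also changes sign on each side of the mirror, so it has at least four nodal domains. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
By Theorem \ref{thm-B}, the critical point $\theta_*$ exists and $\Sigma_\theta$ has index one for $\theta\leq\theta_*$. Conversely, let $\Sigma$ have index one, non-empty boundary and genus different from one. By Theorem \ref{thm-C} it is a surface of revolution. After a rotation, its axis is vertical and its boundary contains a circle of latitude $\theta\geq0$. Uniqueness for \eqref{ode} gives $\Sigma=\Sigma_\theta$, and Theorem \ref{thm-B} gives $\theta\leq\theta_*$.
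\end{proof}

\end{document}
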